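\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\numberwithin{equation}{section}

\newcommand*{\wh}{\widehat}
\newcommand*{\wt}{\widetilde}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand*{\cA}{\mathscr A}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\wtLinC}{\wt{Lin}_{\CC}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\let\om=\omega
\let\si=\sigma
\let\de=\delta
\let\phi=\varphi

\title[Holomorphic reflexivity for complex Lie groups]{Holomorphic reflexivity for complex Lie groups with countably many components}
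\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex Lie group with at most countably many components and let $L$ be the common kernel of its holomorphic homomorphisms to Banach algebras. We prove that $L$ is connected and that the Arens--Michael envelope of the algebra of holomorphic functions of exponential type on~$G$ is $\cO(G/L)$. This confirms two conjectures of Aristov on compactly generated groups: (1)~for a Stein group, $\cO(G)$ is holomorphically reflexive exactly when $L$ is trivial; (2)~the Hopf algebra of exponential analytic functionals is always holomorphically reflexive. The description of the envelope can fail when there are uncountably many components.
\end{abstract}

\maketitle

\section{Introduction}

Akbarov \cite{Ak08} proposed an extension of Pontryagin duality to complex Lie groups, based on the Arens--Michael envelope. Aristov \cite{Ar20} determined when this duality is reflexive for Stein groups with finitely many components. He also showed that his criterion breaks down for infinitely many components, and conjectured an answer for compactly generated groups. In this article we prove his conjectures, and we do so for all groups with countably many components.

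\subsection*{Holomorphic duality and reflexivity}
The \emph{Arens--Michael envelope} $\wh A$ of a locally convex algebra~$A$ is the Hausdorff completion of~$A$ in the topology given by its continuous submultiplicative prenorms. Let $H$ be a Hopf $\ptn$-algebra, that is, a Hopf algebra with respect to the complete projective tensor product. Its strong dual~$H'$ is an algebra under the transpose of the comultiplication, and the \emph{holomorphic dual} $H^\bullet$ is the Arens--Michael envelope of~$H'$. If $H$ is a nuclear Fr\'echet space, then $H^\bullet$ is again a Hopf $\ptn$-algebra \cite[Proposition~6.7]{Pi06}. One calls $H$ \emph{holomorphically reflexive} if the transpose
\begin{equation}\label{transp}
(H^\bullet)'\to H''=H
\end{equation}
of the map $H'\to H^\bullet$ is an Arens--Michael envelope, i.e., if it induces a topological isomorphism $H^{\bullet\bullet}\to H$.

For a complex Lie group~$G$ there are two algebras to test. One is the algebra $\cO(G)$ of holomorphic functions. The other is $\wh\cA(G)=\cO(G)^\bullet$, where $\cA(G):=\cO(G)'$ is the convolution algebra of analytic functionals. The strong dual of $\wh\cA(G)$ is the algebra $\cO_{exp}(G)$ of holomorphic functions of exponential type (see \S\,\ref{sec:w} and the Appendix).

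If $G$ is compactly generated, then $\wh\cA(G)$ is the Fr\'echet algebra $\cA_{exp}(G)$ of exponential analytic functionals \cite[Theorem~6.2]{Ak08}, and the definition above is exactly \cite[Definition~1.2]{Ar20}. For other groups $\wh\cA(G)$ need not be metrizable. We then keep the definition and read $H''=H$ as an equality of vector spaces. In this generality we neither need nor claim that the intermediate algebra $\cO_{exp}(G)$ is a Hopf $\ptn$-algebra.

\subsection*{Earlier results and conjectures}
Compactly generated abelian Stein groups and finitely generated discrete groups were treated in \cite{Ak08}. For connected groups, the envelope of $\cO_{exp}(G)$ was found in \cite{Ar19}; see also \cite{Ar24}. The main results of \cite{Ar20} concern groups with finitely many components. For these, $\cA_{exp}(G)$ is holomorphically reflexive and, if $G$ is Stein, the reflexivity of $\cO(G)$ is equivalent to the linearity of~$G$ \cite[Theorem~4.3 and Corollary~4.6]{Ar20}.

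The same paper introduces the \emph{Banach-algebra linearizer} $\wtLinC(G)$. It consists of the elements that are sent to~$1$ by every holomorphic homomorphism from~$G$ to the group of invertible elements of a Banach algebra. This subgroup can be non-trivial even when the identity component~$G_0$ is~$\CC^\times$ \cite[Example~1.4]{Ar20}. Aristov made the following conjectures for compactly generated~$G$ \cite[Conjectures~1.5 and~1.6]{Ar20}.

(I) If $G$ is Stein and $\wtLinC(G)$ is trivial, then $\cO(G)$ is holomorphically reflexive.

(II) $\cA_{exp}(G)$ is always holomorphically reflexive.

He proved the converse of~(I), showed that (I) implies~(II), and considered a family of semidirect products with nilpotent~$G_0$ in support of~(I). Later progress concerned zero-dimensional groups. Akbarov \cite{Ak20} obtained reflexivity for countable discrete groups, in a version adapted to stereotype spaces, and Aristov \cite{Ar22} dealt with locally finite and profinite groups. To our knowledge, (I) and~(II) have remained open.

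\subsection*{Main results}
Let $G$ be a complex Lie group with at most countably many components. We prove the following.

(1) \emph{The Arens--Michael envelope of $\cO_{exp}(G)$ is $\cO(G/\wtLinC(G))$} (Theorem~\ref{main}).

(2) \emph{The subgroup $\wtLinC(G)$ is connected} (Theorem~\ref{conn}).

(3) \emph{$\wh\cA(G)$ is holomorphically reflexive, and $\cO(G)$ is holomorphically reflexive if and only if all holomorphic functions on~$G$ are constant on $\wtLinC(G)$} (Theorem~\ref{refl}).

(4) \emph{For a Stein group, the reflexivity of $\cO(G)$ is equivalent to the triviality of $\wtLinC(G)$, and also to the existence of a strictly plurisubharmonic function on~$G_0$ majorized by a length function on~$G$} (Theorem~\ref{crit}).

In particular, (I) and (II) are true. The countability assumption cannot be omitted from~(1); see Example~\ref{sym}.

\subsection*{The method}
The proofs in \cite{Ar19,Ar20} rest on the fact that regular functions on a linear group~$G_0$ extend to functions of exponential type on~$G$. With infinitely many components this fails, even when $G_0=\CC$ and $\wtLinC(G)$ is trivial (Example~\ref{nopoly}). We therefore construct a substitute for regular functions by $L^2$ methods.

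The main step is a convolution argument (Proposition~\ref{adm}). It produces a holomorphic map $F\colon G\to\ell^2$ of exponential type such that $\log|F|^2$ is a strictly plurisubharmonic exhaustion and $|F|^{-4}$ is integrable for the Haar measure. Holomorphic functions that are square integrable against $|F|^{-2k}$ then play the part of polynomials of degree~$k$. Skoda's division theorem shows that a continuous submultiplicative prenorm grows at most geometrically with the degree. H\"ormander's estimate gives approximation at any prescribed geometric rate. Together these facts determine the envelope.

The analytic devices have well-known precedents. Weighted algebras of holomorphic functions were studied through the $\dbar$-equation in \cite{Ho67}. Iterated Skoda division is a tool for proving finite generation in \cite{Si05}. Lemma~\ref{appr} follows the $\dbar$-proof of the Bernstein--Walsh--Siciak theorem; see the survey \cite{Le06}.

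\section{Weights and the Banach-algebra linearizer}\label{sec:w}

From now on, except in Example~\ref{sym}, $G$ is a complex Lie group of dimension~$n$ with at most countably many components. We fix a non-zero left-invariant holomorphic $n$-form~$\Omega$. All integrals are taken with respect to the left Haar measure $\mu=i^{n^2}\Omega\wedge\overline\Omega$ (the counting measure if $n=0$).

A \emph{weight} is a locally bounded function $\om\colon G\to[1,\infty)$ such that $\om(gh)\le\om(g)\om(h)$ for all $g,h$. Its logarithm is called a \emph{length function}. Products of weights and constants $C\ge1$ are weights. Let $\cO_\om(G)$ be the Banach space of all $f\in\cO(G)$ with
$$
|f|_\om:=\sup_{g\in G}|f(g)|/\om(g)<\infty,
$$
and let $D_\om$ be its closed unit ball. The space $\cO_\om(G)$ is invariant under left and right translations. By definition, $\cO_{exp}(G)$ is the locally convex inductive limit of the spaces $\cO_\om(G)$ over all weights.

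Every weight~$\om$ is majorized by a Borel weight that is \emph{symmetric}, i.e., invariant under inversion. Indeed, the upper semicontinuous regularization $\om^*\ge\om$ satisfies $\om^*(gh)\le\om^*(g)\om(h)$, and we can take $g\mapsto\om^*(g)\om^*(g^{-1})$.

Part~(A) of the next lemma is a form of the known fact that a second countable locally compact group has a proper invariant metric of at most exponential volume growth \cite{HP06}.

\begin{lm}\label{om0}
\emph{(A)} There is a Borel weight $\om_0$ such that $\om_0^{-2}$ is integrable.

\emph{(B)} If $\om$ is a Borel weight and $\om^{-a}$ is integrable for some $a>0$, then $\om(g)\to\infty$ as $g\to\infty$.
\end{lm}
\begin{proof}
Let $V$ be a relatively compact open neighbourhood of~$1$.

(A) Cover $G$ by relatively compact open sets $K_1,K_2,\dots$. Choose $N_j\ge1$ such that $VK_j$ is covered by $N_j$ left translates of~$V$. By induction, $VK_{j_1}\cdots K_{j_m}$ is covered by $N_{j_1}\cdots N_{j_m}$ left translates of~$V$. Put $c_j:=3^jN_j$ and
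$$
\om_0(g):=\min\{c_{j_1}\cdots c_{j_m}:\ m\ge1,\ g\in K_{j_1}\cdots K_{j_m}\}.
$$
This is an upper semicontinuous weight, and
$$
\int\om_0^{-2}\le\int\om_0^{-1}\le\sum_{m\ge1}\sum_{j_1,\dots,j_m}\frac{\mu(K_{j_1}\cdots K_{j_m})}{c_{j_1}\cdots c_{j_m}}
\le\mu(V)\sum_{m\ge1}2^{-m}<\infty.
$$

(B) We have $\mu(V)\,(\om(g)\sup_V\om)^{-a}\le\int_{gV}\om^{-a}$, and the right-hand side tends to~$0$ as $g\to\infty$.
\end{proof}

We fix $\om_0$ for the rest of the article. For a Borel weight~$\om$ put $\|f\|_{2,\om}:=(\int|f|^2\om^{-2})^{1/2}$. There is a constant $C$, depending on~$\om$, such that
\begin{equation}\label{L2sup}
|f|_\om\le C\|f\|_{2,\om}\quad\text{and}\quad\|f\|_{2,\om\om_0}\le C|f|_\om\qquad(f\in\cO(G)).
\end{equation}
The second inequality is clear. For the first, the mean value inequality and the left invariance of~$\mu$ give $|f(g)|^2\le c\int_{gV}|f|^2$ with $c$ independent of $f$ and~$g$. It remains to note that $\om\le\om(g)\sup_V\om$ on~$gV$.

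\begin{df}
A \emph{system of exponential type} is a sequence $F=(F_0,F_1,\dots)$ in $\cO(G)$ such that $F_0=1$ and the function $|F|:=(\sum_j|F_j|^2)^{1/2}$ is majorized by a weight. We write $\psi_F:=\log|F|^2$.
\end{df}

Such an $F$ is a locally bounded map $G\to\ell^2$ with holomorphic coordinates, so it is holomorphic. Hence $\psi_F$ is smooth and non-negative. Since $F_0=1$, the value of the Levi form of $\psi_F$ on a tangent vector~$\xi$ is
$$
\frac{|F|^2|dF(\xi)|^2-|\langle dF(\xi),F\rangle|^2}{|F|^4}\ge\frac{|dF(\xi)|^2}{|F|^4}.
$$
Thus $\psi_F$ is plurisubharmonic, and it is strictly plurisubharmonic exactly when $F$ is an immersion.

The part of a weight~$\om$ that is detected by holomorphic functions is
$$
\om^\flat(g):=\sup\{|f(g)|:\ f\in D_\om\}
$$
(cf.\ the outer envelopes in \cite{Ak08}).

\begin{lm}\label{flat}
Let $\om$ be a weight.

\emph{(A)} $\om^\flat$ is a Borel weight, and it is symmetric if $\om$ is.

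\emph{(B)} If a system $F$ satisfies $|F|\le\om$, then $|F|\le\om^\flat$.

\emph{(C)} There is a system $F$ of exponential type with $\om^\flat\le|F|$. If $\cO_\om(G)$ contains local coordinates at~$1$, then $F$ can be taken to be an immersion.
\end{lm}
\begin{proof}
(A) Clearly, $1\le\om^\flat\le\om$ and $\om^\flat$ is lower semicontinuous. Let $f\in D_\om$. The function $x\mapsto f(xh)/\om(h)$ is in~$D_\om$, so $|f(gh)|\le\om^\flat(g)\om(h)$ for all $g,h$. This says that $y\mapsto f(gy)/\om^\flat(g)$ is in~$D_\om$, whence $|f(gh)|\le\om^\flat(g)\om^\flat(h)$. So $\om^\flat$ is submultiplicative. If $\om$ is symmetric, then $D_\om$ is invariant under inversion.

(B) The function $\langle F(\cdot),\eta\rangle$ is in $D_\om$ for each unit vector $\eta\in\ell^2$.

(C) Enlarging $\om$, we can assume that it is Borel. By~\eqref{L2sup}, the holomorphic functions with $\|f\|_{2,\om\om_0}<\infty$ form a separable Hilbert space containing $\cO_\om(G)$. Let $E_1,E_2,\dots$ be an orthonormal basis, completed by zeros if it is finite. Then $e(g):=(\sum_j|E_j(g)|^2)^{1/2}$ is the norm of evaluation at~$g$. So \eqref{L2sup} gives $e\le C\om\om_0$ and $\om^\flat\le Ce$ for some~$C$. Take $F:=(1,CE_1,CE_2,\dots)$.

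If $\cO_\om(G)$ contains local coordinates at~$1$, then by translation it contains them at every point. Each element of $\cO_\om(G)$ is a locally uniformly convergent series in the~$E_j$. Hence $F$ is an immersion.
\end{proof}

We turn to the linearizer and write $L:=\wtLinC(G)$. This is a closed normal subgroup. Its Lie algebra is an intersection of kernels of complex linear maps, so it is a complex Lie subgroup. It follows from the definition that
\begin{equation}\label{quot}
\wtLinC(G/N)=L/N
\end{equation}
for every closed normal complex Lie subgroup $N$ of~$G$ contained in~$L$. For compactly generated groups, the following lemma is essentially \cite[Theorem~3.4 and Corollary~3.5]{Ar20}.

\begin{lm}\label{lin}
\emph{(A)} For each weight~$\om$, the formula $(\rho_\om(g)f)(x):=f(xg)$ defines a holomorphic homomorphism from $G$ to the group of invertible operators on $\cO_\om(G)$.

\emph{(B)} An element $g$ is in $L$ if and only if $f(g)=f(1)$ for all $f\in\cO_{exp}(G)$.

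\emph{(C)} Let $q\colon G\to G/L$ be the quotient map and put $\bar\om(gL):=\inf_{l\in L}\om(gl)$. Then $\om\mapsto\bar\om$ maps the weights on~$G$ onto the weights on~$G/L$, and $f\mapsto f\circ q$ maps $D_{\bar\om}$ onto~$D_\om$. In particular, it is a topological isomorphism $\cO_{exp}(G/L)\to\cO_{exp}(G)$.
\end{lm}
\begin{proof}
(A) We have $\|\rho_\om(g)\|\le\om(g)$, so $\rho_\om$ is locally bounded. The functionals $T\mapsto(Tf)(x)/\om(x)$, where $f\in D_\om$ and $x\in G$, form a norming set for the operator norm. Their compositions with $\rho_\om$ are holomorphic, and therefore so is~$\rho_\om$.

(B) The necessity follows from~(A). Conversely, let $\pi$ be a holomorphic homomorphism to the invertible elements of a Banach algebra. Its coefficients lie in $\cO_\om(G)$ with $\om=\max\{1,\|\pi(\cdot)\|\}$, and so the condition gives $\pi(g)=1$.

(C) Since $L$ is normal and $q$ is open, $\bar\om$ is a weight. Any weight on $G/L$ is obtained in this way from its composition with~$q$. By~(A), each $f\in D_\om$ is constant on the cosets of~$L$, hence $|f|\le\bar\om\circ q$. The converse follows from $\bar\om\circ q\le\om$.
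\end{proof}

\section{Plurisubharmonic exhaustions of exponential type}\label{sec:exh}

We need two classical theorems. In both, $X$ is a Stein open subset of~$G$. They are usually stated for forms of type $(n,0)$ and $(n,1)$ on a connected manifold. The versions below result from multiplying by~$\Omega$ and treating each component separately. For $n=0$ they are trivial.

\begin{thm}[H\"ormander, Demailly; see {\cite{De82} and \cite[Corollary~5.3]{De12}}]\label{Hor}
Let $\psi$ be a smooth strictly plurisubharmonic function on~$X$ and $\phi$ a locally integrable plurisubharmonic function. Let $v$ be a smooth $\dbar$-closed $(0,1)$-form, and denote by $|v|_\psi$ its pointwise norm in the K\"ahler metric $i\partial\dbar\psi$. If the right-hand side below is finite, then there is a smooth function $u$ with $\dbar u=v$ and
$$
\int_X|u|^2e^{-\psi-\phi}\le\int_X|v|_\psi^2\,e^{-\psi-\phi}.
$$
\end{thm}

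\begin{thm}[Skoda {\cite{Sk72,Sk78}}; see also {\cite[Theorem~2.1]{Va08}}]\label{Sko}
Let $F_0=1$ and $F_1,\dots,F_r\in\cO(X)$. Put $\phi:=\log\sum_{j=0}^r|F_j|^2$ and let $k\ge n+1$. If $f\in\cO(X)$ and the right-hand side below is finite, then $f=\sum_{j=0}^rF_jh_j$ with $h_j\in\cO(X)$ and
$$
\sum_{j=0}^r\int_X|h_j|^2e^{-k\phi}\le(n+1)\int_X|f|^2e^{-(k+1)\phi}.
$$
\end{thm}

Skoda's constant is $k/(k-\min\{n,r\})$, which is at most $n+1$. We will use that the bound is independent of $k$, $r$ and~$X$. The next lemma is a standard consequence of Theorem~\ref{Hor}.

\begin{lm}\label{jets}
Suppose that $1\in X$ and $\psi$ is smooth and strictly plurisubharmonic on~$X$. Then there is $N\in\N$ such that every holomorphic $1$-jet at~$1$ is the jet of some $f\in\cO(X)$ with $\int_X|f|^2e^{-N\psi}<\infty$.
\end{lm}
\begin{proof}
For $n=0$ take a function supported at~$1$. Let $n\ge1$, choose coordinates $z$ centred at~$1$, and let $\theta\ge0$ be a smooth function that is compactly supported in the chart and equals~$1$ near~$1$. For large $N$ the function
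$$
\phi:=(N-1)\psi+(n+1)\theta\log|z|^2
$$
is plurisubharmonic. Given a polynomial $Q(z)$ of degree at most~$1$, apply Theorem~\ref{Hor} to $v=Q\,\dbar\theta$. Near~$1$ the solution $u$ is holomorphic and $|u|^2|z|^{-2n-2}$ is integrable, so the $1$-jet of $u$ vanishes. Since $\theta\log|z|^2$ is bounded above, $\int_X|u|^2e^{-N\psi}<\infty$. Put $f:=\theta Q-u$.
\end{proof}

\begin{df}
A system $F$ of exponential type is \emph{admissible} if it is an immersion, $|F(g)|\to\infty$ as $g\to\infty$, and $|F|^{-4}$ is integrable.
\end{df}

An admissible system remains admissible when a function from $\cO_{exp}(G)$ is added to it.

\begin{pr}\label{adm}
If $\wtLinC(G)$ is discrete, then $G$ is a Stein group and has an admissible system.
\end{pr}
\begin{proof}
(1) Coefficients of holomorphic homomorphisms to Banach algebras separate the points of~$G/L$. A holomorphically separable connected complex Lie group is Stein \cite{MM60}, and a covering of a Stein manifold is Stein \cite{St56}. Since $G\to G/L$ is a covering, $G$ is Stein.

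(2) Suppose that $\xi\in T_1G$ is annihilated by $df$ for all $f\in\cO_{exp}(G)$. Applying this to left translates of~$f$, we see that $t\mapsto f(\exp t\xi)$ is constant. By Lemma~\ref{lin}(B), $\exp(\CC\xi)\subset L$, and so $\xi=0$. Hence $\cO_{exp}(G)$ contains local coordinates at~$1$, and Lemma~\ref{flat}(C) provides a system $E$ of exponential type that is an immersion.

By Lemma~\ref{jets} applied to~$\psi_E$, there are $N\in\N$ and $f\in\cO(G)$ with $f(1)=1$ and $\int|f|^2|E|^{-2N}<\infty$. Choose a symmetric weight $\om\ge|E|$ and put
$$
\si:=(\om^\flat)^N,\qquad\tau:=\si\om_0,\qquad a:=|f|^2\si^{-2}.
$$
By Lemma~\ref{flat}, $\si$ is a symmetric Borel weight and $|E|^N\le\si$. So $a$ is integrable, and it is bounded by~\eqref{L2sup}. Moreover, if $w\in D_\om$, then $|w^N|\le\si\le\tau$ and hence $|w|^N\le\tau^\flat$. Taking the supremum over~$w$, we get
\begin{equation}\label{sitau}
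\si\le\tau^\flat.
\end{equation}

(3) We claim that $(\tau^\flat)^{-4}$ is integrable. The convolution
$$
b(h):=\int\om_0(x)^{-2}\,a(x^{-1}h)\,d\mu(x)
$$
is everywhere finite. It is integrable by Fubini's theorem and the left invariance of~$\mu$. For $h\in G$ consider the holomorphic function $f_h(x):=f(x^{-1}h)$. As $\si$ is a symmetric weight,
$$
|f_h(x)|^2=a(x^{-1}h)\,\si(x^{-1}h)^2\le a(x^{-1}h)\,\si(x)^2\si(h)^2.
$$
Dividing by $\tau(x)^2$ and integrating, we obtain $\|f_h\|_{2,\tau}^2\le\si(h)^2b(h)$. Now \eqref{L2sup} and~\eqref{sitau} give
$$
1=|f_h(h)|^2\le\tau^\flat(h)^2\,|f_h|_\tau^2\le C^2\,\tau^\flat(h)^2\si(h)^2\,b(h)\le C^2\,\tau^\flat(h)^4\,b(h),
$$
where $C$ does not depend on~$h$. Thus $(\tau^\flat)^{-4}\le C^2b$, and the claim follows.

(4) Since $\tau^\flat$ is a Borel weight, Lemma~\ref{om0}(B) shows that it tends to infinity. By Lemma~\ref{flat}(C), there is a system $E'$ of exponential type with $|E'|\ge\tau^\flat$. Merging $E$ and~$E'$ into one sequence, we get an admissible system.
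\end{proof}

\section{The Arens--Michael envelope of $\cO_{exp}(G)$}\label{sec:env}

Up to and including Proposition~\ref{PF}, we fix an admissible system~$F$ and a Borel weight $\om\ge|F|$. Then $\psi:=\psi_F$ is a non-negative, smooth, strictly plurisubharmonic exhaustion of~$G$, and so $G$ is Stein. For $k\ge1$ put
$$
\|f\|_{(k)}:=\Bigl(\int|f|^2e^{-k\psi}\Bigr)^{1/2},\qquad P_k:=\{f\in\cO(G):\ \|f\|_{(k)}<\infty\},
$$
and let $P(F):=\bigcup_kP_k$. The norms decrease as $k$ grows. By~\eqref{L2sup},
\begin{equation}\label{Pk}
|f|_{\om^k}\le C_k\|f\|_{2,\om^k}\le C_k\|f\|_{(k)}\qquad(f\in P_k),
\end{equation}
so $P_k$ embeds continuously in $\cO_{exp}(G)$. Also, every $F_j$ lies in $P_3$, because
\begin{equation}\label{F3}
\sum_j\|F_j\|_{(3)}^2=\int|F|^{-4}<\infty.
\end{equation}

\begin{lm}\label{div}
Let $k\ge n+1$ and $f\in P_{k+1}$. Then there are $h_j\in P_k$ such that
$$
\sum_j\|h_j\|_{(k)}^2\le2(n+1)\|f\|_{(k+1)}^2
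$$
and $f=\sum_jF_jh_j$, the series being absolutely convergent in $\cO_{\om^{k+3}}(G)$.
\end{lm}
\begin{proof}
For $s\in\N$ the open set $X_s:=\{\psi<s\}$ is Stein and relatively compact. By Dini's theorem, the functions $\psi_r:=\log\sum_{j\le r}|F_j|^2$ increase to~$\psi$ uniformly on~$X_s$. Choose $r$ such that $e^{-(k+1)\psi_r}\le2e^{-(k+1)\psi}$ on~$X_s$. Theorem~\ref{Sko} gives $h^s_0,\dots,h^s_r\in\cO(X_s)$ with $f=\sum_{j\le r}F_jh_j^s$ on~$X_s$ and
$$
\sum_{j\le r}\int_{X_s}|h_j^s|^2e^{-k\psi}\le\sum_{j\le r}\int_{X_s}|h_j^s|^2e^{-k\psi_r}\le2(n+1)\|f\|_{(k+1)}^2.
$$
Put $h^s_j:=0$ for $j>r$ and outside~$X_s$. The elements $h^s=(h_j^s)_j$ form a bounded sequence in the Hilbert space $L^2(G,e^{-k\psi}\mu;\ell^2)$. Let $h=(h_j)_j$ be the weak limit of a subsequence. It satisfies the same norm bound.

Fix $t$ and consider the elements of this Hilbert space whose coordinates are holomorphic on~$X_t$ and solve the equation $\sum_jF_jh_j=f$ almost everywhere on~$X_t$. They form a convex set, which is norm closed since $|F|$ is bounded on~$X_t$. This set is therefore weakly closed. It contains $h^s$ for $s\ge t$, hence it contains~$h$. As $t$ is arbitrary, $h_j\in P_k$ and $\sum_jF_jh_j=f$ almost everywhere on~$G$.

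Finally, by~\eqref{Pk}, \eqref{F3} and the Cauchy--Schwarz inequality,
$$
\sum_j|F_jh_j|_{\om^{k+3}}\le C_3C_k\sum_j\|F_j\|_{(3)}\|h_j\|_{(k)}<\infty.
$$
The sum of the series is continuous, so it equals $f$ everywhere.
\end{proof}

\begin{lm}\label{geom}
Let $p$ be a continuous submultiplicative prenorm on $\cO_{exp}(G)$. Then there are $A,M\ge1$ such that
$$
p(f)\le AM^k\|f\|_{(k)}\qquad(k\ge1,\ f\in P_k).
$$
\end{lm}
\begin{proof}
Let $c_k$ be the supremum of $p$ on the unit ball of~$P_k$. It is finite by~\eqref{Pk}. By~\eqref{F3}, the number $S:=(\sum_jp(F_j)^2)^{1/2}$ is also finite. For $k\ge n+1$ and $f\in P_{k+1}$, Lemma~\ref{div} gives
$$
p(f)\le\sum_jp(F_j)\,p(h_j)\le Sc_k\Bigl(\sum_j\|h_j\|_{(k)}^2\Bigr)^{1/2}\le S\sqrt{2(n+1)}\,c_k\|f\|_{(k+1)}.
$$
So $c_{k+1}\le S\sqrt{2(n+1)}\,c_k$ for all $k\ge n+1$.
\end{proof}

\begin{lm}\label{appr}
For each $R>0$ there are a compact set $K\subset G$ and $C>0$ with the following property. For every $f\in\cO(G)$ there are $f_k\in P_k$ $(k\ge1)$ such that

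\emph{(A)} $\|f_1\|_{(1)}\le C\max_K|f|$ and $\|f_{k+1}-f_k\|_{(k+1)}\le Ce^{-kR/2}\max_K|f|$;

\emph{(B)} $f_k\to f$ uniformly on compact subsets of $\{\psi<R\}$;

\emph{(C)} if $f\in P(F)$, then $\|f-f_k\|_{(k)}=O(e^{-kR/2})$ as $k\to\infty$.
\end{lm}
\begin{proof}
Take a smooth compactly supported function $\chi\colon G\to[0,1]$ equal to~$1$ near the compact set $\{\psi\le R\}$, and let $K$ be its support. The form $v:=f\,\dbar\chi$ is $\dbar$-closed and supported in $K\cap\{\psi\ge R\}$. Theorem~\ref{Hor} with $\phi=(k-1)\psi$ gives $u_k$ such that $\dbar u_k=v$ and
\begin{equation}\label{uk}
\|u_k\|_{(k)}\le C_0\,e^{-kR/2}\max_K|f|,\qquad\text{where }C_0^2:=\int|\dbar\chi|_\psi^2.
\end{equation}
Then $f_k:=\chi f-u_k$ belongs to~$P_k$.

Part~(A) follows from~\eqref{uk} and the inequalities
\begin{align*}
\|f_1\|_{(1)}&\le\mu(K)^{1/2}\max_K|f|+\|u_1\|_{(1)},\\
\|f_{k+1}-f_k\|_{(k+1)}&\le\|u_k\|_{(k)}+\|u_{k+1}\|_{(k+1)}.
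\end{align*}

If $R'<R$, then $f-f_k=u_k$ on $\{\psi<R'\}$, and so
$$
\int_{\{\psi<R'\}}|f-f_k|^2\le e^{kR'}\|u_k\|_{(k)}^2\to0.
$$
Since $f-f_k$ is holomorphic, this proves~(B).

Let $f\in P_m$ and $k\ge m$. We have $f-f_k=(1-\chi)f+u_k$, and $\psi\ge R$ on the support of $1-\chi$. Therefore
$$
\|f-f_k\|_{(k)}\le e^{-(k-m)R/2}\|f\|_{(m)}+\|u_k\|_{(k)},
$$
which proves~(C).
\end{proof}

\begin{pr}\label{PF}
Let $F$ be an admissible system. Then

\emph{(A)} $P(F)$ is dense in $\cO(G)$;

\emph{(B)} for each continuous submultiplicative prenorm $p$ on $\cO_{exp}(G)$ there are a compact set $K$ and $B>0$ such that $p(f)\le B\max_K|f|$ for all $f\in P(F)$.
\end{pr}
\begin{proof}
Part~(A) follows from Lemma~\ref{appr}(B), since $R$ is arbitrary.

For (B), take $A$ and $M$ from Lemma~\ref{geom} and apply Lemma~\ref{appr} with $R$ defined by $e^{R/2}=2M$. If $f\in P(F)$, then for large~$k$
$$
p(f-f_k)\le AM^k\|f-f_k\|_{(k)}=O(2^{-k}).
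$$
Hence
$$
p(f)\le p(f_1)+\sum_{k\ge1}p(f_{k+1}-f_k)\le AMC\Bigl(1+\sum_{k\ge1}2^{-k}\Bigr)\max_K|f|.
$$
So we can take $B:=2AMC$.
\end{proof}

We can now prove the central result. The last step varies the admissible system, so we do not need to know whether $P(F)$ is dense in $\cO_{exp}(G)$.

\begin{thm}\label{main}
Let $G$ be a complex Lie group with at most countably many components. Then $G/\wtLinC(G)$ is a Stein group, and the homomorphism
$$
j\colon\cO_{exp}(G)\to\cO(G/\wtLinC(G))
$$
determined by $j(f)\circ q=f$ is an Arens--Michael envelope.
\end{thm}
\begin{proof}
By~\eqref{quot} and Lemma~\ref{lin}(C), we can assume that $\wtLinC(G)$ is trivial. By Proposition~\ref{adm}, $G$ is Stein and has an admissible system~$F$. By Proposition~\ref{PF}(A), $\cO_{exp}(G)$ is dense in $\cO(G)$. The prenorms $f\mapsto\max_K|f|$, where $K$ is compact, are continuous and submultiplicative on $\cO_{exp}(G)$. It remains to show that any continuous submultiplicative prenorm~$p$ is majorized by a multiple of one of them.

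Take $K$ and $B$ from Proposition~\ref{PF}(B) for $F$ and~$p$. Let $f\in\cO_{exp}(G)$, and choose a sequence $(w_i)$ in $P(F)$ converging to $f$ in $\cO(G)$. Let $F'$ be the admissible system obtained by adding $f$ to~$F$. Then $P(F)\subset P(F')$ because $|F|\le|F'|$, and $f\in P(F')$ by~\eqref{F3} applied to~$F'$. Proposition~\ref{PF}(B) for~$F'$ shows that $p(f-w_i)\to0$. Consequently,
$$
p(f)=\lim_ip(w_i)\le B\lim_i\max_K|w_i|=B\max_K|f|.
$$
Since $K$ and $B$ do not depend on~$f$, the proof is complete.
\end{proof}

\begin{thm}\label{conn}
If a complex Lie group $G$ has at most countably many components, then $\wtLinC(G)$ is connected.
\end{thm}
\begin{proof}
Let $L_0$ be the identity component of~$L$ and put $G_1:=G/L_0$. By~\eqref{quot}, the linearizer of $G_1$ is the discrete group $L/L_0$. Propositions~\ref{adm} and~\ref{PF}(A) show that $G_1$ is Stein and that $\cO_{exp}(G_1)$ is dense in $\cO(G_1)$. So $\cO_{exp}(G_1)$ separates points, and $L/L_0$ is trivial by Lemma~\ref{lin}(B).
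\end{proof}

\section{Holomorphic reflexivity}\label{sec:refl}

We pass from the envelope to reflexivity as in \cite[Proposition~3.6 and Theorem~4.5]{Ar20}. The facts on dual spaces needed for groups that are not compactly generated are proved in the Appendix.

\begin{thm}\label{refl}
Let $G$ be a complex Lie group with at most countably many components. Then

\emph{(A)} $\wh\cA(G)$ and $\cO(G/\wtLinC(G))$ are holomorphic duals of each other, and $\wh\cA(G)$ is holomorphically reflexive;

\emph{(B)} $\cO(G)$ is holomorphically reflexive if and only if every holomorphic function on $G$ is constant on $\wtLinC(G)$.
\end{thm}
\begin{proof}
By Proposition~\ref{dual}(B), $\wh\cA(G)'=\cO_{exp}(G)$. The multiplication on this dual is pointwise, since the comultiplication sends each delta-function $\de_g$ to $\de_g\otimes\de_g$. So Theorem~\ref{main} identifies $\wh\cA(G)^\bullet=\cO(G)^{\bullet\bullet}$ with $\cO(G/L)$, which carries its usual Hopf structure.

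(A) The homomorphism $q_*\colon\cA(G)\to\cA(G/L)$ has dense range, because the range contains all delta-functions. In the notation of the Appendix, Lemma~\ref{lin}(C) gives $p_{\bar\om}(q_*\nu)=p_\om(\nu)$. By Proposition~\ref{dual}(A), $q_*$ therefore induces a topological isomorphism
$$
Q\colon\wh\cA(G)\to\wh\cA(G/L)=\cO(G/L)^\bullet.
$$
For $H=\wh\cA(G)$ the map~\eqref{transp} is $j'\colon\cA(G/L)\to\wh\cA(G)$. If $\nu\in\cA(G/L)$ and $f\in\cO_{exp}(G/L)$, then
$$
\langle Qj'\nu,f\rangle=\langle\nu,j(f\circ q)\rangle=\langle\nu,f\rangle.
$$
Thus $Qj'$ is the canonical map $\cA(G/L)\to\wh\cA(G/L)$, and so $j'$ is an Arens--Michael envelope.

(B) The map $\cO(G)^{\bullet\bullet}\to\cO(G)$ is the injection $\cO(G/L)\to\cO(G)$, $f\mapsto f\circ q$. By the open mapping theorem, it is a topological isomorphism exactly when every holomorphic function on~$G$ is constant on the cosets of~$L$. As $\cO(G)$ is translation invariant, this is the stated condition.
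\end{proof}

Part~(A) contains conjecture~(II). The implication (ii)$\Rightarrow$(i) in the next theorem contains conjecture~(I).

\begin{thm}\label{crit}
For a Stein group $G$ with at most countably many components, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cO(G)$ is holomorphically reflexive.
\item[(ii)] $\wtLinC(G)$ is trivial.
\item[(iii)] $\wtLinC(G)$ is discrete.
\item[(iv)] There are a smooth strictly plurisubharmonic function $u$ on $G_0$ and a weight $\om$ on $G$ such that $u\le\log\om$ on~$G_0$.
\item[(v)] There is an injective holomorphic homomorphism $\pi$ from $G$ to the group of invertible elements of a Banach algebra such that $\|\pi(g)\|\to\infty$ as $g\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Holomorphic functions separate the points of~$G$, so (i)$\Leftrightarrow$(ii) by Theorem~\ref{refl}(B). Theorem~\ref{conn} gives (ii)$\Leftrightarrow$(iii), and (v)$\Rightarrow$(ii) is obvious. For (iii)$\Rightarrow$(iv), restrict $\psi_F$ to~$G_0$, where $F$ is given by Proposition~\ref{adm}.

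(iv)$\Rightarrow$(iii). We can assume that $\om$ is Borel. Lemma~\ref{jets} gives $N$ and functions $f_1,\dots,f_n\in\cO(G_0)$ that form local coordinates at~$1$ and satisfy $\int_{G_0}|f_i|^2e^{-Nu}<\infty$. Extend them by zero to~$G$. Then $\|f_i\|_{2,\om^N}<\infty$, so $f_i\in\cO_{exp}(G)$ by~\eqref{L2sup}. By Lemma~\ref{lin}(B), the identity is isolated in $\wtLinC(G)$.

(ii)$\Rightarrow$(v). Take an admissible system~$F$ and a weight $\om\ge|F|$. Evaluating $\rho_\om(g)f$ at~$1$ for $f\in D_\om$ and using Lemma~\ref{flat}(B), we get
$$
\|\rho_\om(g)\|\ge\om^\flat(g)/\om(1)\ge|F(g)|/\om(1)\to\infty.
$$
In particular, the kernel of $\rho_\om$ is compact. It is also discrete, because the immersion $F$ is constant on it. Hence it is finite. By Lemma~\ref{lin}(B), we can enlarge $\om$ so that $\cO_\om(G)$ separates each non-trivial element of this kernel from~$1$. Then $\rho_\om$ is injective.
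\end{proof}

\begin{co}\label{suff}
Let $G$ be a complex Lie group with at most countably many components. Suppose that $G$ has a finite-dimensional holomorphic representation with discrete kernel; for instance, $G$ is linear or the centre of $G_0$ is discrete. Then $G$ is Stein and $\cO(G)$ is holomorphically reflexive.
\end{co}
\begin{proof}
If the centre of $G_0$ is discrete, then so is the kernel of the adjoint representation. In all cases $\wtLinC(G)$ is discrete, and we apply Proposition~\ref{adm} and Theorem~\ref{crit}.
\end{proof}

\section{Examples}\label{sec:ex}

Corollary~\ref{suff} covers, among others, the groups $\CC^n\rtimes\Gamma$, where $\Gamma$ is any countable subgroup of $\mathrm{GL}_n(\CC)$ taken with the discrete topology. Our first example is of a different kind. It shows that reflexivity can hold although no non-constant regular function on $G_0$ extends to a function of exponential type.

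\begin{exm}\label{nopoly}
Let $W$ be the free abelian group with basis $(e_i)_{i\in\Z}$ and let $s$ be the shift $e_i\mapsto e_{i+1}$. Define an $s$-invariant biadditive form on~$W$ by $\beta(e_i,e_j):=(j-i)!$ for $j>i$ and $\beta(e_i,e_j):=0$ otherwise. Let $G$ be the manifold $\CC\times W\times\Z$ with the multiplication
$$
(z,w,m)(z',w',m'):=(z+z'+\beta(w,s^mw'),\ w+s^mw',\ m+m').
$$
This is a Stein group with $G_0=\CC$. It is generated by the unit disc in~$G_0$ together with $a:=(0,e_0,0)$ and $t:=(0,0,1)$, so it is compactly generated.

For $m\ge1$ put $a_m:=t^mat^{-m}=(0,e_m,0)$. Then
$$
aa_ma^{-1}a_m^{-1}=(m!,0,0),
$$
and the left-hand side is a word of length $4m+4$ in $a^{\pm1}$ and $t^{\pm1}$. Hence each $f\in\cO_{exp}(G)$ satisfies $|f(m!,0,0)|\le C^m$ for some~$C$. Therefore the restriction of $f$ to~$G_0$ cannot be a non-constant polynomial. In particular, extension by zero does not map $\cO_{exp}(G_0)$ into $\cO_{exp}(G)$, so the arguments of \cite[Proposition~3.9 and Theorem~3.11]{Ar20}, which use such extensions, do not apply to this group.

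On the other hand, $\beta$ is real, and so $\om(z,w,m):=e^{|\operatorname{Im}z|}$ is a weight on~$G$. The function $u(z):=\log(1+|e^{iz}|^2)$ is strictly subharmonic on~$G_0$, and $u\le\log(2\om^2)$. By Theorem~\ref{crit}, $\cO(G)$ is holomorphically reflexive.
\end{exm}

The second example shows that Theorem~\ref{main} fails without the countability assumption.

\begin{exm}\label{sym}
Let $G$ be the group of all permutations of~$\N$ with the discrete topology. Its regular representation is faithful, so $\wtLinC(G)$ is trivial. By \cite{Be06}, $G$ is not the union of an increasing sequence of proper subgroups, and it has finite diameter with respect to every generating set.

Let $\om$ be a symmetric weight on~$G$. By the first property, some set $\{\om\le k\}$ generates~$G$. By the second, $\om$ is bounded. Thus all weights are bounded, and $\cO_{exp}(G)$ is the Banach algebra $\ell^\infty(G)$. It is its own Arens--Michael envelope, whereas $\cO(G)$ consists of all functions on~$G$.
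\end{exm}

\section{Appendix. The strong dual of $\wh\cA(G)$}

For compactly generated groups the following proposition is contained in \cite{Ak08} and \cite[\S\,3]{Ar20}. Part~(A) is essentially \cite[Theorem~6.2]{Ak08}. We give a proof that requires only countably many components. For a weight~$\om$ and $\nu\in\cA(G)$ put
$$
p_\om(\nu):=\sup\{|\langle\nu,f\rangle|:\ f\in D_\om\}.
$$

\begin{pr}\label{dual}
\emph{(A)} Each $p_\om$ is a continuous submultiplicative prenorm on $\cA(G)$, and every such prenorm is majorized by some~$p_\om$.

\emph{(B)} The strong dual of $\wh\cA(G)$ is $\cO_{exp}(G)$ with its inductive topology. Every continuous linear functional on $\cO_{exp}(G)$ is given by an element of $\wh\cA(G)$.
\end{pr}
\begin{proof}
(A) The set $D_\om$ is bounded in $\cO(G)$, so $p_\om$ is continuous. Let $f\in D_\om$ and $\nu_1,\nu_2\in\cA(G)$. The holomorphic function $x\mapsto\langle\nu_2,f(x\,\cdot)\rangle$ is bounded in modulus by $p_\om(\nu_2)\,\om(x)$. Applying $\nu_1$ to it, we get $p_\om(\nu_1*\nu_2)\le p_\om(\nu_1)p_\om(\nu_2)$.

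Conversely, let $p$ be a continuous submultiplicative prenorm. Then $\om(g):=\max\{1,p(\de_g)\}$ is a weight. Since $\cO(G)$ is a reflexive space, a linear functional on $\cA(G)$ majorized by~$p$ is given by some $f\in\cO(G)$. Evaluation on delta-functions shows that $f\in D_\om$. By the Hahn--Banach theorem, $p\le p_\om$.

(B) Write $E:=\wh\cA(G)$. The argument just given shows that the functionals majorized by $p_\om$ are exactly the elements of~$D_\om$. So $E'=\cO_{exp}(G)$ as a vector space, and the $D_\om$ form a fundamental family of equicontinuous sets. Equicontinuous sets are strongly bounded, hence the inductive topology is finer than the strong one.

By Montel's theorem, $D_\om$ is compact in $\cO(G)$. Since $\om_0$ tends to infinity (Lemma~\ref{om0}), $D_\om$ is also compact in the Banach space $\cO_{\om\om_0}(G)$. Therefore the topology of this Banach space coincides on~$D_\om$ with the weaker Hausdorff topology $\si(E',E)$. It follows that a functional continuous in the inductive topology is $\si(E',E)$-continuous on every equicontinuous set. As $E$ is complete, this functional belongs to~$E$ by Grothendieck's completeness theorem \cite[IV.6.2]{Sc71}.

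Thus the inductive topology is compatible with the duality between $E'$ and~$E$. By the Mackey--Arens theorem, it is weaker than the strong topology, and so the two coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak08} S.\,S. Akbarov, \emph{Holomorphic functions of exponential type and duality for Stein groups with algebraic connected component of identity}, J. Math. Sci. 162:4 (2009), 459--586.

\bibitem{Ak20} S.\,S. Akbarov, \emph{Holomorphic duality for countable discrete groups}, arXiv:2009.03372.

\bibitem{Ar19} O.\,Yu. Aristov, \emph{Holomorphic functions of exponential type on connected complex Lie groups}, J. Lie Theory 29:4 (2019), 1045--1070.

\bibitem{Ar20} O.\,Yu. Aristov, \emph{On holomorphic reflexivity conditions for complex Lie groups}, arXiv:2002.03617.

\bibitem{Ar22} O.\,Yu. Aristov, \emph{Holomorphic reflexivity for locally finite and profinite groups: the Abelian and general cases}, arXiv:2112.14841.

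\bibitem{Ar24} O.\,Yu. Aristov, \emph{On density of polynomials in algebra of holomorphic functions of exponential type on linear Lie group}, Ufa Math. J. 16:2 (2024), 76--80.

\bibitem{Be06} G.\,M. Bergman, \emph{Generating infinite symmetric groups}, Bull. London Math. Soc. 38 (2006), 429--440.

\bibitem{De82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 457--511.

\bibitem{De12} J.-P. Demailly, \emph{Analytic Methods in Algebraic Geometry}, International Press, 2012.

\bibitem{HP06} U. Haagerup, A. Przybyszewska, \emph{Proper metrics on locally compact groups, and proper affine isometric actions on Banach spaces}, preprint, 2006.

\bibitem{Ho67} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.

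\bibitem{Le06} N. Levenberg, \emph{Approximation in $\CC^N$}, Surv. Approx. Theory 2 (2006), 92--140.

\bibitem{MM60} Y. Matsushima, A. Morimoto, \emph{Sur certains espaces fibr\'es holomorphes sur une vari\'et\'e de Stein}, Bull. Soc. Math. France 88 (1960), 137--155.

\bibitem{Pi06} A.\,Yu. Pirkovskii, \emph{Stably flat completions of universal enveloping algebras}, Dissertationes Math. 441 (2006).

\bibitem{Sc71} H.\,H. Schaefer, \emph{Topological Vector Spaces}, Springer, 1971.

\bibitem{Si05} Y.-T. Siu, \emph{Multiplier ideal sheaves in complex and algebraic geometry}, Sci. China Ser. A 48 (2005), suppl., 1--31.

\bibitem{Sk72} H. Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. (4) 5 (1972), 545--579.

\bibitem{Sk78} H. Skoda, \emph{Morphismes surjectifs de fibr\'es vectoriels semi-positifs}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 577--611.

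\bibitem{St56} K. Stein, \emph{\"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume}, Arch. Math. 7 (1956), 354--361.

\bibitem{Va08} D. Varolin, \emph{Division theorems and twisted complexes}, arXiv:math/0607327.

\end{thebibliography}

\end{document}
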